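\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The number of frameless modules]{The Number and Local Structure of Frameless Hilbert $C^\ast$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

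\begin{abstract}
Let $A$ be a $C^\ast$-algebra that is not a $c_0$-direct sum of algebras of compact operators. For every uncountable cardinal $\kappa$ we construct, in ZFC, $2^\kappa$ frameless Hilbert $A$-modules with $\kappa$ generators that stay pairwise nonisomorphic when modules with frames are added to them. Every countable subset of these modules lies in an orthogonal summand with a frame, and their algebras of compact operators have no commutative approximate unit. This strengthens the universal frame characterization of Asadi and Hassanpour-Yakhdani (2026). For separable $A$ the number $2^\kappa$ is optimal, and framelessness is always detected by a submodule with $\aleph_1$ generators if and only if the Fodor-type Reflection Principle holds.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert $C^\ast$-module with countably many generators has a standard Parseval frame \cite{ArambaBakic}, and Frank and Larson \cite[Problem~8.1]{FL} raised the existence problem for general modules. Frames always exist over algebras of compact operators \cite{BG}. Li \cite{Li} found the first frameless modules, and the commutative case was completed by Amini, Asadi, Elliott, and Khosravi \cite{AAEK}. Recently Asadi and Hassanpour-Yakhdani \cite[Theorems~3.3 and~3.5]{AH} proved that every $C^\ast$-algebra not of compact-operator type has a frameless module with $\aleph_1$ generators, as well as a full frameless module.

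We determine how many essentially different frameless modules there are, and how closely they can resemble a standard module. Call two Hilbert $A$-modules $E$ and $E'$ \emph{equivalent modulo frames} if $E\oplus P\cong E'\oplus P'$ for some modules $P,P'$ with frames. The modules with frames form one class, so the theorem of \cite{AH} says that there is a second class unless $A$ is of compact-operator type. We prove that for every uncountable cardinal $\kappa$, regular or singular, the number of classes of modules with at most $\kappa$ generators is
\[
 \begin{cases}
 1,&\text{if $A$ is of compact-operator type},\\
 \text{at least }2^\kappa,&\text{otherwise}.
 \end{cases}
\]
The bound is exact whenever $|A|\le2^\kappa$, in particular for all separable $A$. If $A$ is $\sigma$-unital, our modules can be taken full, with every countable subset contained in an orthogonal summand isomorphic to $\ell^2(A)$. Their algebras of compact operators are pairwise not stably isomorphic, and none of them has a commutative approximate unit. For arbitrary $A$, we deduce that $A$ is of compact-operator type exactly when every $C^\ast$-algebra Morita equivalent to $A$ has a commutative approximate unit. These results are Theorems~\ref{thm:witness} and~\ref{thm:classification}, and they are proved in ZFC.

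One may ask whether countable subsets can be replaced here by subsets of cardinality $\aleph_1$. For separable $A$, Theorem~\ref{thm:reflection} shows that a frameless module with this stronger local property exists if and only if the Fodor-type Reflection Principle of \cite{FJSSU} fails.

The examples in \cite{Li,AH} rest on a jump in dimension at a limit of states. We keep the spectral states of \cite{AH}, and the idea of a kernel that depends on the common initial segment of two sequences. After adding generators for the finite sequences, we obtain a module $E(S)$ for every set $S$ of sequences, and the obstruction to a frame becomes the failure of $S$ to be $\sigma$-discrete. We then use ladder systems on stationary sets. This device goes back to Stone \cite{Stone} and is standard in the theory of almost free modules \cite{EM}. Large families of such trees in all uncountable cardinalities were constructed by Shelah \cite{Sh331} for unsuperstable theories. For singular $\kappa$ we give a direct argument with two elementary submodels, which also preserves the local structure of the modules.

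Other frameless modules are studied in \cite{Fufaev1,Fufaev2}. Morita equivalent algebras that are not stably isomorphic were found by Brown, Green, and Rieffel \cite{BGR}, and an algebra with no commutative approximate unit by Akemann \cite{Akemann}; see also \cite{BK}. Farah and Katsura \cite{FK} constructed $2^\kappa$ nonisomorphic simple AF algebras of density $\kappa$; our algebras lie in a prescribed Morita equivalence class. Theorem~\ref{thm:reflection} is an analogue of Fuchino's theorem on orthonormal bases of pre-Hilbert spaces \cite[Theorem~8.1]{Fuchino}, and its singular case follows the pattern of Shelah's compactness theorem \cite{Sh75,EM}.

\section{Preliminaries and the decomposition criterion}

Our conventions for Hilbert modules are those of \cite{Lance}. Submodules are closed, \emph{complemented} means orthogonally complemented, and $\cong$ denotes unitary equivalence of modules. We write $\gen(E)$ for the least size of a set that generates $E$ as a closed submodule, and $\dens$ for density character. The orthogonal sum of copies of $E$ indexed by $I$ is $\ell^2(I,E)$, and $\ell^2(E)=\ell^2(\mathbb N,E)$. The algebra $A$ is \emph{of compact-operator type} if $A\cong\bigoplus_j^{c_0}\K(H_j)$. An approximate unit is \emph{commutative} if it consists of pairwise commuting positive contractions. For a state $\omega$ we use the seminorms
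\[
 \|a\|_\omega=\omega(a^*a)^{1/2},\qquad p_\omega(x)=\omega(\ip xx)^{1/2}.
\]
They satisfy $p_\omega(xa)\le\|x\|\,\|a\|_\omega$, and $p_\omega(Tx)\le\|T\|p_\omega(x)$ for adjointable $T$.

\begin{definition}
A family $(u_i)_{i\in I}$ in a Hilbert $A$-module $E$ is a \emph{frame} if there are $C,D>0$ such that
\begin{equation}\label{eq:frame}
 C\ip xx\le\sum_{i\in I}\ip x{u_i}\ip{u_i}x\le D\ip xx\qquad(x\in E),
\end{equation}
where the sum converges ultraweakly in $A^{**}$. It is \emph{standard} if the sums converge in norm, and \emph{Parseval} if $C=D=1$. We call $E$ \emph{locally framed} if each countable subset of $E$ lies in a complemented submodule with a standard Parseval frame.
\end{definition}

Frames will enter our arguments through the following properties of linear functionals.

\begin{lemma}\label{lem:functional}
Let $\psi$ be a bounded linear functional on a Hilbert $A$-module $E$.
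\begin{enumerate}
\item There is a countable set $Z\subseteq E$ such that $\psi$ vanishes on $Z^\perp$.
\item If $(u_i)$ is a frame, then $\psi(u_iA)=0$ for all but countably many $i$.
\item If $(u_i)$ is a frame and $\psi(u_iA)=0$ for all $i$, then $\psi=0$. Hence every frame generates $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ consist of vectors $z_k$ in the unit ball with $\psi(z_k)\to\|\psi\|$. If $w\in Z^\perp$ and $\psi(w)\ge0$, then evaluating at $z_k+tw$ gives
\[
 \|\psi\|+t\psi(w)\le\|\psi\|(1+t^2\|w\|^2)^{1/2}\qquad(t>0).
\]
Letting $t\to0$ shows that $\psi(w)=0$.

(2) Let $y=\sum u_ia_i$ be a sum over $n$ distinct indices, with $\|a_i\|\le1$. The Cauchy--Schwarz inequality in $A^n$ gives
\[
 \|y\|^2=\Big\|\sum\ip y{u_i}a_i\Big\|\le\sqrt{Dn}\,\|y\|.
\]
If $\psi(u_ia_i)>\varepsilon$ for these indices, then $n\varepsilon\le\|\psi\|\sqrt{Dn}$, which bounds $n$ in terms of $\varepsilon$.

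(3) Extend $\psi$ to the linking algebra of $E$. There are a representation $\pi$ of that algebra and vectors $\zeta,\zeta_0$ with $\psi(x)=\ip\zeta{\pi(x)\zeta_0}$ for $x\in E$. We may take $\zeta$ in $H_0=\overline{\pi(E)\zeta_0}$. By \eqref{eq:frame},
\[
 C\|\eta\|^2\le\sum_i\|\pi(u_i)^*\eta\|^2\le D\|\eta\|^2
\]
for $\eta\in\pi(E)\zeta_0$. Because of the upper bound, both inequalities extend to $H_0$. The vector $\pi(u_i)^*\zeta$ lies in $\overline{\pi(A)\zeta_0}$, and it is orthogonal to this space since $\psi(u_iA)=0$. So it is zero for every $i$, and $\zeta=0$.
\end{proof}

Call a module \emph{decomposable} if it is an orthogonal direct sum of countably generated submodules. The next proposition is the analogue of Kaplansky's theorem on projective modules \cite{Kaplansky}.

\begin{proposition}\label{prop:decomposition}
A Hilbert $A$-module has a standard frame if and only if it is decomposable, and it then has a standard Parseval frame. If $A$ is separable, every submodule of a module with a frame is decomposable.
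\end{proposition}
\begin{proof}
In a decomposable module, the union of standard Parseval frames of the summands \cite{ArambaBakic} is a standard Parseval frame. Conversely, let $(u_i)$ be a standard frame of $E$. For each $x$, only countably many $\ip{u_i}x$ are nonzero. Hence the graph that joins $i$ to $j$ when $\ip{u_i}{u_j}\ne0$ has countable components. These generate mutually orthogonal submodules, whose direct sum is $E$ by Lemma~\ref{lem:functional}(3). If $A$ is separable, the argument works for any frame, as one sees by applying a faithful state to \eqref{eq:frame}.

Now let $A$ be separable, and let $G$ be a submodule of $E=\bigoplus_{i\in I}D_i$, with each $D_i$ separable. For $L\subseteq I$, let $P_L$ be the coordinate projection. For $y\in E$ choose a contractive functional $\psi_y$ that vanishes on $G$ and satisfies $\psi_y(y)=\dist(y,G)$. By Lemma~\ref{lem:functional}(1), it vanishes on all but countably many $D_i$. In countably many steps we can therefore enlarge any countable subset of $I$ to a countable set $L$ such that $\psi_y=\psi_yP_L$ for a dense set of $y\in P_LE$. For these $y$ and for $x\in G$,
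\[
 \dist(y,G)=\psi_y(y-P_Lx)\le\|y-P_Lx\|.
\]
Thus $P_LG\subseteq G$. The sets $L$ with $P_LG\subseteq G$ are closed under differences and arbitrary unions, so $I$ has a partition into countable sets of this kind. The corresponding submodules $P_LG$ decompose $G$.
\end{proof}

We take the following from \cite[Lemma~2.4]{AH}, after passing to a subsequence.

\begin{lemma}\label{lem:states}
If $A$ is not of compact-operator type, there are positive contractions $b,e\in A$, numbers $1>r_1>r_2>\cdots$ with limit $0$, and states $\varphi_n$ of $A$ such that $\varphi_n(eg(b)e)=g(r_n)$ for all $g\in C[0,1]$.
\end{lemma}

The weak$^*$ limit $\varphi$ of $(\varphi_n)$ along a free ultrafilter $\mathcal U$ is then a state with $\varphi(eg(b)e)=g(0)$.

For clubs and stationary sets we refer to \cite{Jech}. By a \emph{model} we mean an elementary submodel of $(H(\chi),\in,<^*)$, where $\chi$ is a sufficiently large regular cardinal and $<^*$ is a well-ordering. A model contains every object definable from its elements, and a countable set that belongs to a model is a subset of it. The intersection of two models is a model. If $\lambda$ is regular and uncountable and $|Z|<\lambda$, there is a continuous increasing chain $(N_\alpha)_{\alpha<\lambda}$ of models of size less than $\lambda$ with $Z\subseteq N_0$ and $\alpha,N_\alpha\in N_{\alpha+1}$. For such a chain, $N_\alpha\cap\lambda=\alpha$ for all $\alpha$ in a club.

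\section{Modules attached to sets of sequences}\label{sec:modules}

In this section $A$ is not of compact-operator type, and $b,e,r_n,\varphi_n,\varphi$ are as above. We fix a closed right ideal $J$ of $A$ containing $b$ and $e$. The two choices of interest are $J=A$ and the ideal $J_0=\overline{bA+eA}$, which has at most two generators.

Let $\Lambda$ be a discrete set, and give $S\subseteq\Lambda^{\mathbb N}$ the product topology. Write $s|n$ for the initial segment of $s$ of length $n$. For $s\ne t$, let $m(s,t)$ be the largest $n\ge0$ with $s|n=t|n$. The \emph{nodes} of $S$ are the sequences $s|n$ with $s\in S$ and $n\ge1$, and $\widehat S$ consists of $S$ and its nodes. Recall that $S$ is \emph{$\sigma$-discrete} if it is a countable union of discrete subspaces.

\begin{lemma}\label{lem:discrete}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $S$ is $\sigma$-discrete.
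\item[(b)] There are integers $n_s\ge1$ such that the map $s\mapsto s|n_s$ has countable fibres.
\item[(c)] There are integers $n_s\ge1$ such that $m(s,t)<\max\{n_s,n_t\}$ whenever $s\ne t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a)$\Rightarrow$(b), partition $S$ into countably many discrete pieces, and let $s|n_s$ isolate $s$ in its piece. Under (c), each set $\{s:n_s\le k\}$ is discrete, which gives (a).

Assume (b). Number the points of each fibre by distinct positive integers $j_s$, and put $k_s=\max\{n_s,j_s\}$. For fixed $s$, a point $t$ with $k_t\le k_s\le m(s,t)$ is determined by $(n_t,j_t)$, so there are finitely many such points. Hence some $n_s'\ge1$ exceeds $m(s,t)$ for all $t\ne s$ with $k_t\le k_s$. The numbers $n_s'$ satisfy (c).
\end{proof}

Put $r_0=1$ and $q_0=0$. For $n\ge1$ choose a continuous nondecreasing function $q_n$ on $[0,1]$ that equals $0$ on $[0,r_{n+1}]$, $\frac12$ at $r_n$, and $1$ on $[r_{n-1},1]$. Then $q_{n-1}\le q_n$. The functions $f_n=(q_n-q_{n-1})^{1/2}$ vanish at $0$ and satisfy $\sum_nf_n(r)^2=1$ for $r>0$. Define a symmetric kernel on $\widehat S$ by
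\[
 g_{\alpha\alpha}=1,\qquad g_{st}=q_{m(s,t)}\quad(s\ne t\text{ in }S),\qquad g_{s,s|n}=f_n,
\]
with all other entries zero. For $r>0$, the matrix $(g_{\alpha\beta}(r))$ is the Gram matrix of orthonormal vectors $\epsilon_\sigma$, indexed by the nodes, together with the vectors $\sum_nf_n(r)\epsilon_{s|n}$, $s\in S$. For $r=0$ it is the identity matrix. So the kernel is positive definite, and there is a Hilbert $C[0,1]$-module $\mathcal E(S)$ generated by elements $h_\alpha$ with $\ip{h_\alpha}{h_\beta}=g_{\alpha\beta}$.

Let $g\in C[0,1]$ act on $J$ as left multiplication by $g(b)$, and put
\[
 E(S)=\mathcal E(S)\otimes_{C[0,1]}J,\qquad v_\alpha(a)=h_\alpha\otimes a\quad(\alpha\in\widehat S,\ a\in J).
\]
Then $\ip{v_\alpha(a)}{v_\beta(c)}=a^*g_{\alpha\beta}(b)c$, and each element of $E(S)$ lies in the closed span of countably many of the submodules $v_\alpha(J)$. For $R\subseteq S$ we regard $E(R)$ as a submodule of $E(S)$. If $J=A$ and $S\ne\emptyset$, then $E(S)$ is full.

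Two orthogonality relations follow from the definition of the kernel and the identity $\sum_{n\le m}f_n^2=q_m$. For a node $\sigma$, a point $s\in S$, and $m\ge0$,
\begin{equation}\label{eq:orth}
\begin{aligned}
 v_\sigma(a)&\perp v_\beta(J)&&\text{unless $\beta$ begins with $\sigma$},\\
 v_s(a)-\sum_{n=1}^mv_{s|n}(f_n(b)a)&\perp v_\beta(J)&&\text{unless $\beta$ begins with $s|(m+1)$}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:local}
Let $R$ be a nonempty subset of $S$.
\begin{enumerate}
\item If $R$ is closed in $S$, then $E(R)$ is complemented in $E(S)$.
\item If $R$ is $\sigma$-discrete, then $E(R)\cong\ell^2(I,J)$ with $|I|=\max\{|R|,\aleph_0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) It suffices to show that the closed submodule $E(R)\oplus E(R)^\perp$ contains every $v_\alpha(a)$ with $\alpha\notin\widehat R$. For nodes, use the first relation in \eqref{eq:orth}. For $s\in S\setminus R$, use the second one with the least $m$ such that $s|(m+1)$ is not a node of $R$.

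(2) Choose $n_s$ for $R$ as in Lemma~\ref{lem:discrete}(c). The sets $T_s=\{s|n:n\ge n_s\}$ are pairwise disjoint. Let $\mathcal F_s\subseteq\mathcal E(R)$ be generated by the $h_\sigma$ with $\sigma\in T_s$ and by $h_s-\sum_{n<n_s}h_{s|n}f_n$. At each $r>0$, the vectors representing these generators are supported on $T_s$. By continuity of inner products, $\mathcal E(R)$ is therefore the orthogonal sum of the $\mathcal F_s$ and of one copy of $C[0,1]$ for each node outside $\bigcup_sT_s$.

By a theorem of Dixmier and Douady \cite[10.8.7]{Dixmier}, a separable continuous field of infinite-dimensional Hilbert spaces over a finite-dimensional compact metric space is trivial. Thus $\mathcal F_s\cong\ell^2(C[0,1])$ for each $s$. Tensoring with $J$ completes the proof.
\end{proof}

For $s\in S$ put $x_s=v_s(e)$. Then $p_{\varphi_n}(x_s)=1$, and for $s\ne t$,
\begin{equation}\label{eq:angles}
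 \varphi_n(\ip{x_s}{x_t})=q_{m(s,t)}(r_n)=
 \begin{cases}0,&m(s,t)<n,\\ \frac12,&m(s,t)=n,\\ 1,&m(s,t)>n.\end{cases}
\end{equation}
On $E(S)$, or on any module $E(S)\oplus F$, consider the functionals
\[
 \psi_s=\varphi(\ip{x_s}{\cdot\,}),\qquad\psi_{s,n}=\varphi_n(\ip{x_s}{\cdot\,}).
\]
They have the following properties.
\begin{enumerate}
\item[(P1)] $\psi_s(x_s)=1$, and for each element $y$ we have $\psi_s(\overline{yA})=0$ for all but countably many $s$.
\item[(P2)] $\psi_s=\lim_{n\to\mathcal U}\psi_{s,n}$ pointwise. If $s|(n+1)=t|(n+1)$, then $p_{\varphi_n}(x_s-x_t)=0$; hence $\psi_{s,n}$ depends only on $s|(n+1)$.
\end{enumerate}
Here (P2) follows from \eqref{eq:angles}. For (P1), the Cauchy--Schwarz inequality gives $|\psi_s(v_\alpha(a))|\le\|a\|g_{s\alpha}(0)=0$ when $\alpha\ne s$.

\begin{proposition}\label{prop:obstruction}
Suppose that $S$ is not $\sigma$-discrete, and let $F$ be any Hilbert $A$-module. Then $E(S)\oplus F$ has no frame, and $\K(E(S)\oplus F)$ has no commutative approximate unit.
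\end{proposition}
\begin{proof}
Suppose that $(u_i)$ is a frame. By Lemma~\ref{lem:functional}(3), each $s\in S$ has an index $i(s)$ with $\psi_s(u_{i(s)}A)\ne0$. By (P2) there is an $n$ with $\psi_{s,n}(u_{i(s)}A)\ne0$; put $n_s=n+1$. The node $s|n_s$ determines $\psi_{s,n}$, so by Lemma~\ref{lem:functional}(2) it leaves countably many possibilities for $i(s)$. By (P1), each of these leaves countably many possibilities for $s$. This contradicts Lemma~\ref{lem:discrete}.

Suppose next that there is a commutative approximate unit, and let $\varepsilon=1/20$. For each $s$ choose a member $c_s$ of it with $\|c_sx_s-x_s\|<\varepsilon$. Write $\theta_{y,z}=y\ip z{\cdot\,}$. There are a finite set $\Omega_s\subseteq\widehat S$ and a finite sum $d_s=\sum_j\theta_{y_j,z_j}$ with $\|c_s-d_s\|<\varepsilon$, where each $z_j$ belongs to $F$ or to some $v_\alpha(J)$ with $\alpha\in\Omega_s$. Choose $n_s\ge1$ larger than the lengths of the nodes in $\Omega_s$, and larger than $m(s,t')$ for all $t'\in\Omega_s\cap S$ other than $s$. By Lemma~\ref{lem:discrete} there are $s\ne t$ with
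\[
 n:=m(s,t)\ge\max\{n_s,n_t\}.
\]

We claim that $g_{\alpha t}(r_n)=\frac12g_{\alpha s}(r_n)$ for all $\alpha\in\Omega_s$. For $\alpha=s$, both sides equal $\frac12$. For a node, both sides vanish because $f_l(r_n)=0$ when $l<n$. For any other $\alpha$, both sides vanish because $m(\alpha,t)=m(\alpha,s)<n$. It follows that
\[
 \|\ip{v_\alpha(a)}{x_t-\tfrac12x_s}\|_{\varphi_n}
 \le\|a\|\,|g_{\alpha t}(r_n)-\tfrac12g_{\alpha s}(r_n)|=0\qquad(\alpha\in\Omega_s).
\]
With $p=p_{\varphi_n}$, this gives $p(d_s(x_t-\frac12x_s))=0$. Moreover $p(x_t-\frac12x_s)=\sqrt3/2$ by \eqref{eq:angles}. We obtain the first of the estimates
\[
 p(c_sx_t-\tfrac12x_s)\le2\varepsilon,\qquad p(c_tx_s-\tfrac12x_t)\le2\varepsilon,
\]
and the second holds by symmetry. Consequently
\[
 p(c_tc_sx_s-\tfrac12x_t)\le3\varepsilon,\qquad p(c_sc_tx_s-\tfrac14x_s)\le3\varepsilon.
\]
As $c_s$ and $c_t$ commute, $\sqrt3/4=p(\frac12x_t-\frac14x_s)\le6\varepsilon=3/10$, which is false.
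\end{proof}

In particular, when $J$ is countably generated, $E(S)$ has a frame if and only if $S$ is $\sigma$-discrete.

\section{The number of frameless modules}

Given models $N$ and $M$, call a sequence $s$ \emph{new for $(N,M)$} if $s\notin N\cup M$ while $s|n\in N\cap M$ for every $n$. The next lemma provides the sets to which Section~\ref{sec:modules} will be applied.

\begin{lemma}\label{lem:trees}
Let $\mu<\kappa$ be infinite cardinals. There are nonempty sets of sequences $S_\xi$ $(\xi<\kappa)$, with union $S$ of cardinality $\kappa$, such that:
\begin{enumerate}
\item Sequences from different sets $S_\xi$ have different first entries.
\item Every countable subset of $S$ has countable closure in $S$.
\item For each $\xi<\kappa$ and each set $Z$ with $|Z|\le\mu$, there are models $N,M\supseteq Z$ such that exactly one point of $S$ is new for $(N,M)$, and this point lies in $S_\xi$.
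\item No $S_\xi$ is $\sigma$-discrete.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\delta<\kappa$ of cofinality $\omega$, fix a strictly increasing sequence $\eta_\delta$ with supremum $\delta$. By Solovay's theorem, the ordinals of cofinality $\omega$ below a regular uncountable $\lambda$ can be split into $\lambda$ stationary sets. All stationary sets in this proof consist of such ordinals. In proving (3), we add $\kappa$, $\xi$ and the finitely many parameters of the construction to $Z$.

Suppose first that $\kappa$ is regular. Take disjoint stationary sets $W_\xi\subseteq\kappa$, and let $S_\xi$ consist of the sequences
\[
 n\longmapsto(\xi,\eta_\delta(n)),\qquad\delta\in W_\xi.
\]
Choose a model $N=M\supseteq Z$ with $N\cap\kappa=\delta\in W_\xi$. The only $\delta'\notin N$ for which $\eta_{\delta'}$ takes all its values in $N$ is $\delta$. This proves (3) in the regular case.

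Now let $\kappa$ be singular. Choose a regular $\theta$ with $\max\{\mu,\cf\kappa\}<\theta<\kappa$, and regular cardinals $\lambda_i$ $(i<\cf\kappa)$ with $\theta<\lambda_i<\kappa$ and supremum $\kappa$. Take disjoint stationary sets $V_i\subseteq\theta$ and, for each $i$, disjoint stationary sets $W_{i,\nu}\subseteq\lambda_i$ $(\nu<\lambda_i)$. There are $\kappa$ pairs $\xi=(i,\nu)$, and we use them as indices. Let $S_\xi$ consist of the sequences
\[
 n\longmapsto(\xi,\eta_\gamma(n),\eta_\delta(n)),\qquad\gamma\in V_i,\quad\delta\in W_{i,\nu}.
\]
Fix $\xi=(i,\nu)$. Take a chain of models $(N_\alpha)_{\alpha<\lambda_i}$ as in Section~2 with $Z\cup\theta\subseteq N_0$. Choose $\delta\in W_{i,\nu}$ with $N_\delta\cap\lambda_i=\delta$, and put $N=N_\delta$. Then choose a model $M\supseteq Z\cup\{N\}$ with $M\cap\theta=\gamma\in V_i$. Since $\delta=N\cap\lambda_i\in M$, the sequence given by $(\xi,\gamma,\delta)$ has all its initial segments in $N\cap M$. It is new, because $\delta\notin N$ and $\gamma\notin M$.

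For uniqueness, we first show that for every limit ordinal $\delta'<\kappa$,
\begin{equation}\label{eq:twomodels}
 \sup(N\cap\delta')=\sup(M\cap\delta')=\delta'\quad\Longrightarrow\quad\delta'\in N\cup M.
\end{equation}
Assume the left-hand side and $\delta'\notin M$. Let $\beta\le\kappa$ be the least ordinal of $M$ above $\delta'$. As $M\cap\beta$ is bounded in $\beta$, the cofinality of $\beta$ is uncountable. The ordinal $\sup(N\cap\beta)$ belongs to $M$ and is at least $\delta'$, so it equals $\beta$. Since $\cf\delta=\omega$, some $N_\alpha$ with $\alpha<\delta$ is already unbounded in $\beta$. The closure of $N_\alpha\cap\kappa$ in $\kappa$ is an element of $N$ of size less than $\lambda_i$. It is a subset of $N$, because $N\cap\lambda_i$ is an ordinal. Thus $N\cap\beta$ contains a club of $\beta$, and by elementarity there is such a club $C$ in $M$. Then $C\cap M$ is cofinal in $M\cap\beta$, whose supremum is $\delta'$. Hence $\delta'\in C\subseteq N$, proving \eqref{eq:twomodels}.

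Let a new point be given by $(\xi',\gamma',\delta')$, where $\xi'=(i',\nu')$. Then $\xi'$ and all values of $\eta_{\gamma'}$ and $\eta_{\delta'}$ belong to $N\cap M$. Since $\gamma'\in\theta\subseteq N$, we must have $\delta'\notin N$. By \eqref{eq:twomodels}, $\delta'\in M$, and therefore $\gamma'\notin M$. This forces $\gamma'=\gamma$, so $i'=i$. Now $\delta'<\lambda_i$, which forces $\delta'=\delta$ and $\nu'=\nu$. This proves (3).

In both cases (1) is clear. If a point lies in the closure of a countable set $R$, its entries occur in members of $R$. Its index $\xi$ then lies in a fixed countable set, and its defining ordinals lie in the closure of a fixed countable set of ordinals. That closure is countable, which proves (2). Finally, suppose that a map $s\mapsto s|n_s$ on $S_\xi$ has countable fibres, and apply (3) with this map in $Z$. The fibre containing the new point belongs to $N$, so it is a subset of $N$. This contradiction proves (4).
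\end{proof}

We can now prove the main result. With $J=J_0$ it applies to every uncountable $\kappa$. The same is true with $J=A$ when $A$ is $\sigma$-unital.

\begin{theorem}\label{thm:witness}
Let $A$ be a $C^\ast$-algebra not of compact-operator type, let $J$ be as in Section~\ref{sec:modules}, and let $\kappa>\gen(J)$ be uncountable. There is a family $(E_X)_{X\in\mathcal X}$ of Hilbert $A$-modules, with $|\mathcal X|=2^\kappa$, such that the following hold for all distinct $X,Y\in\mathcal X$ and all nonzero Hilbert spaces $H,H'$.
\begin{enumerate}
\item $\gen(E_X)=\kappa$, and each countable subset of $E_X$ lies in a complemented submodule isomorphic to $\ell^2(J)$. If $J=A$, then $E_X$ is full.
\item $E_X$ has no frame, and $\K(E_X)\otimes\K(H)$ has no commutative approximate unit.
\item For every set $I$ and every module $P$ with a frame, no bounded $A$-linear map
\[
 \ell^2(I,E_Y)\oplus P\longrightarrow E_X
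\]
has dense range. If $\kappa>\dens(A)$, this holds for all bounded linear maps.
\item $\K(E_X)\otimes\K(H)$ is not isomorphic to a quotient of $\K(E_Y)\otimes\K(H')$.
\end{enumerate}
In particular, the modules $E_X$ are pairwise inequivalent modulo frames.
\end{theorem}
\begin{proof}
Choose an infinite $\mu<\kappa$ with $\mu\ge\gen(J)$, and also with $\mu\ge\dens(A)$ if $\dens(A)<\kappa$. Take the sets $S_\xi$ of Lemma~\ref{lem:trees}. Let $\mathcal X$ be a family of $2^\kappa$ subsets of $\kappa$, each of size $\kappa$ and none contained in another. For instance, identify $\kappa$ with $\kappa\times\{0,1\}$ and take graphs of functions. Put
\[
 S_X=\bigcup_{\xi\in X}S_\xi,\qquad E_X=E(S_X)=\bigoplus_{\xi\in X}E(S_\xi).
\]

Since $|S_X|=\kappa$, we have $\gen(E_X)\le\kappa$. By (P1), a submodule with fewer than $\kappa$ generators is annihilated by some $\psi_s$, so equality holds. By Lemma~\ref{lem:trees}(2), a countable subset of $E_X$ lies in $E(R)$ for some nonempty countable closed $R\subseteq S_X$. Proposition~\ref{prop:local} now gives (1). Assertion (2) follows from Lemma~\ref{lem:trees}(4), Proposition~\ref{prop:obstruction}, and the identification $\K(E)\otimes\K(\ell^2(I))=\K(\ell^2(I,E))$.

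Fix $\xi\in X\setminus Y$ and put $F=\ell^2(I,E_Y)$. A failure of (3) is given by a map $Q:F\oplus P\to E_X$ with dense range and a frame $(u_j)$ of $P$. A failure of (4) is given, for suitable $I$, by a surjective $*$-homomorphism $\Phi:\K(F)\to\K(G)$, where $G$ has $E_X$ as an orthogonal summand. In either case, let $Z$ contain these objects, the data used to construct the modules and functionals, and all members of a generating set of $J$. If $\dens(A)<\kappa$, include a dense subset of $A$ as well. We can do this with $|Z|\le\mu$. Lemma~\ref{lem:trees}(3) gives models $N,M\supseteq Z$ for which some $s\in S_\xi$ is new and no point of $S_Y$ is new. Put $K=N\cap M$.

For a model $L$, let $F[L]$ be the submodule generated by $F\cap L$. We claim that
\begin{equation}\label{eq:split}
 F[N]+F[M]+F[K]^\perp\quad\text{is dense in }F.
\end{equation}
Write $v_{i,\alpha}$ for the copy of $v_\alpha$ in the $i$th summand of $F$. Each $y\in F\cap K$ lies in the closed span of countably many submodules $v_{i,\beta}(J)$, and by elementarity their indices can be taken in $K$. So a vector orthogonal to all $v_{i,\beta}(J)$ with $i,\beta\in K$ belongs to $F[K]^\perp$.

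Consider $v_{i,\alpha}(a)$. If $i\notin K$, or if $\alpha$ is a node outside $K$, it lies in $F[K]^\perp$; in the second case we use \eqref{eq:orth}. If $i\in K$ and $\alpha\in N\cup M$, it lies in $F[N]$ or $F[M]$, because $J\cap K$ generates $J$. The remaining case is $i\in K$ and $\alpha=t\in S_Y\setminus(N\cup M)$. Since $t$ is not new, there is a least $m$ with $t|(m+1)\notin K$. The second relation in \eqref{eq:orth} then gives $v_{i,t}(a)\in F[K]+F[K]^\perp$. This proves \eqref{eq:split}.

If $y$ is an element of $E_X$ or $G$ that belongs to $N$, the countable exceptional set in (P1) is a subset of $N$ and does not contain $s$. The same holds for $M$. Thus
\begin{equation}\label{eq:old}
 \psi_s(\overline{yA})=0\qquad\text{whenever }y\in N\cup M.
\end{equation}

To prove (3), put $\psi=\psi_sQ$. By \eqref{eq:old} and $A$-linearity, $\psi$ vanishes on $\overline{yA}$ for every $y\in F\oplus P$ that belongs to $N\cup M$. If $Q$ is only linear and $\dens(A)<\kappa$, the same conclusion follows by applying \eqref{eq:old} to $Q(ya)$ for $a$ in the dense set $A\cap K$. Hence $\psi$ vanishes on $F[N]$, on $F[M]$, and on $u_jA$ for $j\in K$.

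Each functional $\psi_{s,n}Q$ is definable from $s|(n+1)$ and elements of $Z$, so it belongs to $K$. The countable sets in Lemma~\ref{lem:functional}(1) and~(2), for its restrictions to $F$ and $P$, can therefore be taken inside $K$. So $\psi_{s,n}Q$ vanishes on $F[K]^\perp$ and on $u_jA$ for $j\notin K$. By (P2), $\psi$ vanishes there too. Now \eqref{eq:split} and Lemma~\ref{lem:functional}(3) give $\psi=0$. Since $\psi_s\ne0$, the range of $Q$ is not dense.

To prove (4), define positive functionals on $\K(F)$ by
\[
 \rho(c)=\psi_s(\Phi(c)x_s),\qquad\rho_n(c)=\psi_{s,n}(\Phi(c)x_s).
\]
By (P2), $\rho=\lim_{\mathcal U}\rho_n$, and $\rho_n$ depends only on $s|(n+1)$, so $\rho_n\in K$. The set
\[
 F_\rho=\{y\in F:\rho(\theta_{y,y})=0\}
\]
is the null space of a continuous seminorm. It is a submodule because $\theta_{ya,ya}\le\|a\|^2\theta_{y,y}$.

The range of a compact operator lies in a countably generated submodule, and for an operator in a model the generators can be taken in that model. Applying this and \eqref{eq:old} to $\Phi(\theta_{y,y})$, we see that $F_\rho$ contains $F[N]$ and $F[M]$. Next, Lemma~\ref{lem:functional}(1), for $\K(F)$ as a module over itself, gives a countable set $Z_n\subseteq\K(F)\cap K$ with $\rho_n(Z_n^\perp)=0$. Each $c\in Z_n$ has range in $F[K]$. For $w\in F[K]^\perp$ we thus have $c^*\theta_{w,w}=0$, and so $\rho_n(\theta_{w,w})=0$. Hence $F_\rho$ also contains $F[K]^\perp$.

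By \eqref{eq:split}, $F_\rho=F$, and polarization gives $\rho=0$. But if $\Phi(c)=\theta_{x_s,x_s}$, then $\rho(c)=\varphi(e^4)\ge\varphi(e^2)^2=1$. This contradiction proves (4).

Finally, an isomorphism $E_Y\oplus P\cong E_X\oplus P'$, followed by the projection onto $E_X$, would contradict (3).
\end{proof}

A module with $\kappa$ generators is determined by their Gram matrix, so there are at most $|A|^\kappa$ such modules up to isomorphism. The number $2^\kappa$ is therefore the largest possible when $|A|\le2^\kappa$.

The theorem extends the characterization of \cite{AH}, which contains the equivalence of (i) and (ii) below.

\begin{theorem}\label{thm:classification}
For every $C^\ast$-algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $A$ is of compact-operator type.
\item[(ii)] Every Hilbert $A$-module has a frame.
\item[(iii)] Every locally framed Hilbert $A$-module with at most $\aleph_1$ generators has a frame.
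\item[(iv)] For some uncountable $\kappa$, the locally framed Hilbert $A$-modules $E$ with $\gen(E)=\kappa$ fall into fewer than $2^\kappa$ classes modulo frames.
\item[(v)] Every $C^\ast$-algebra Morita equivalent to $A$ has a commutative approximate unit.
\item[(vi)] For any $B,B'$ Morita equivalent to $A$, there is a nonzero Hilbert space $H$ with $B\otimes\K(H)\cong B'\otimes\K(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is due to Baki\'c and Gulja\v{s} \cite{BG}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. An algebra Morita equivalent to $\bigoplus_j^{c_0}\K(H_j)$, with all $H_j\ne0$, has the form $\bigoplus_j^{c_0}\K(H_j')$ with all $H_j'\ne0$. Finite-rank diagonal projections give (v), and a sufficiently large $H$ gives (vi).

Suppose that (i) fails. Theorem~\ref{thm:witness} with $J=J_0$ refutes (iv), since $\ell^2(J_0)$ is countably generated. With $J=A$ and an uncountable $\kappa>\gen(A_A)$, the algebras $\K(E_X)$ are Morita equivalent to $A$, and they refute (v) and (vi).
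\end{proof}

\begin{example}
Let $A$ be separable, unital and infinite-dimensional, for instance $C[0,1]$, the CAR algebra, or $\mathcal O_2$. For each uncountable $\kappa$, there are $2^\kappa$ full frameless Hilbert $A$-modules of density $\kappa$ that are pairwise nonisomorphic even as Banach spaces. The algebras of density $\kappa$ in the Morita equivalence class of $A$ form exactly $2^\kappa$ stable isomorphism classes, while the separable ones form a single class \cite{BGR}.
\end{example}

\section{Submodules with \texorpdfstring{$\aleph_1$}{aleph-one} generators}

We use the Fodor-type Reflection Principle in its formulation by chains of countable sets \cite[Section~2]{FJSSU}.

\begin{definition}
FRP is the following statement. Let $\lambda\ge\aleph_2$ be regular, let $W\subseteq\lambda$ be a stationary set of ordinals of cofinality $\omega$, and let $g(\delta)\subseteq\delta$ be countable for $\delta\in W$. Then there is a continuous increasing chain $(I_\xi)_{\xi<\omega_1}$ of countable subsets of $\lambda$, with $\delta_\xi=\sup I_\xi$ strictly increasing, such that $\delta_\xi\in W$ and $g(\delta_\xi)\subseteq I_\xi$ for stationarily many $\xi$.
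\end{definition}

FRP follows from Martin's Maximum and fails in the constructible universe; see \cite{FJSSU}.

An increasing chain of submodules is \emph{continuous} if each limit term is the closure of the union of its predecessors. A submodule $G$ \emph{splits} $x$ if $x\in G\oplus G^\perp$. In that case the component $y\in G$ of $x$ satisfies $\|x-y\|=\dist(x,G)$.

\begin{lemma}\label{lem:chains}
Let $(G_\alpha)_{\alpha<\lambda}$ be a continuous chain of submodules with dense union in $G$.
\begin{enumerate}
\item If $G_0$ is decomposable and each $G_\alpha$ has a decomposable orthogonal complement in $G_{\alpha+1}$, then $G$ is decomposable.
\item If $G$ is decomposable, $\lambda$ is regular and uncountable, and $\gen(G_\alpha)<\lambda$ for all $\alpha$, then $G_\alpha$ is complemented in $G$ for all $\alpha$ in a club.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), transfinite induction shows that $G$ is the orthogonal sum of $G_0$ and the successive complements. For (2), fix a decomposition of $G$ into countably generated summands. Each $G_\alpha$ lies in a sum of fewer than $\lambda$ of them, and each such sum lies in some $G_\beta$. By continuity, $G_\alpha$ is a sum of some of the summands for all $\alpha$ in a club.
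\end{proof}

\begin{lemma}\label{lem:tight}
Suppose that all submodules of $E$ with at most $\aleph_1$ generators are decomposable. If a submodule $G$ does not split $x\in E$, there is a countable $Z\subseteq G$ such that no countably generated submodule $G'$ with $Z\subseteq G'\subseteq G$ splits $x$.
\end{lemma}
\begin{proof}
Otherwise we can choose increasing countably generated submodules $G_\xi\subseteq G$ $(\xi<\omega_1)$ that split $x$. Let $y_\xi\in G_\xi$ be the component of $x$. Since $x-y_\xi\notin G^\perp$, we can arrange that $y_{\xi+1}\ne y_\xi$. For some $\varepsilon>0$, uncountably many $\xi$ satisfy $\|y_{\xi+1}-y_\xi\|>\varepsilon$.

Put $G_{<\delta}=\overline{\bigcup_{\xi<\delta}G_\xi}$. By Lemma~\ref{lem:chains}(2), there is a limit $\delta<\omega_1$ of such indices for which $G_{<\delta}$ is complemented in $G_{<\omega_1}$. Let $y$ be the component of $y_\delta$ in $G_{<\delta}$. For $\xi<\delta$ we have $y-y_\xi\perp G_\xi$. Hence $\|y-y_\xi\|=\dist(y,G_\xi)\to0$ as $\xi\to\delta$, contrary to the choice of $\delta$.
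\end{proof}

\begin{theorem}\label{thm:reflection}
Let $A$ be a $C^\ast$-algebra.
\begin{enumerate}
\item If FRP holds, every Hilbert $A$-module without a standard frame has a submodule with $\aleph_1$ generators that has no standard frame.
\item If FRP fails and $A$ is not of compact-operator type, there is a frameless Hilbert $A$-module in which every set of at most $\aleph_1$ elements lies in a complemented submodule isomorphic to $\ell^2(\omega_1,A)$.
\item If $A$ is separable and not of compact-operator type, then FRP holds if and only if every frameless Hilbert $A$-module has a frameless submodule with $\aleph_1$ generators. This is also equivalent to the nonexistence of a module as in~(2).
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $E$ be a counterexample with $\kappa=\gen(E)$ minimal. Then $\kappa\ge\aleph_2$. By Proposition~\ref{prop:decomposition}, $E$ is not decomposable, but all its submodules with fewer than $\kappa$ generators are. Fix generators $(y_\alpha)_{\alpha<\kappa}$, and write $E\langle I\rangle$ for the submodule generated by $\{y_\alpha:\alpha\in I\}$.

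Suppose first that $\kappa$ is regular. Let $W$ be the set of $\delta<\kappa$ of cofinality $\omega$ for which $E\langle\delta\rangle$ is not complemented in $E$. We claim that $W$ is stationary. Assume that it misses a club $C$, and let $\beta<\kappa$ be a limit point of $C$ of uncountable cofinality. For $\delta\in C\cap\beta$ of cofinality $\omega$, let $P_\delta$ be the projection onto $E\langle\delta\rangle$. For each $x\in E$, the net $(P_\delta x)$ converges along every increasing sequence of indices, since the supremum of that sequence is again an index. So the net is Cauchy, and its limit shows that $E\langle\beta\rangle$ splits $x$. Thus $E\langle\beta\rangle$ is complemented for every limit point $\beta$ of $C$. Lemma~\ref{lem:chains}(1) then makes $E$ decomposable, which proves the claim.

For $\delta\in W$, choose an element $z_\delta$ not split by $E\langle\delta\rangle$, and a countable set $Z_\delta\subseteq E\langle\delta\rangle$ as in Lemma~\ref{lem:tight}. Choose a countable $g(\delta)\subseteq\delta$ with $Z_\delta\subseteq E\langle g(\delta)\rangle$. After intersecting $W$ with a club, we may assume that $z_\delta\in E\langle\delta'\rangle$ whenever $\delta<\delta'$ lie in $W$. Take $I_\xi$ and $\delta_\xi$ from FRP. Let $G_\xi$ be generated by $E\langle I_\xi\rangle$ and the elements $z_{\delta_\eta}$ with $\eta<\xi$ and $\delta_\eta\in W$. This is a continuous chain of countably generated submodules. For stationarily many limit ordinals $\xi$,
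\[
 Z_{\delta_\xi}\subseteq G_\xi\subseteq E\langle\delta_\xi\rangle,
\]
so $G_\xi$ does not split $z_{\delta_\xi}\in G_{\xi+1}$. This contradicts Lemma~\ref{lem:chains}(2).

Now suppose that $\kappa$ is singular. For infinite $\mu<\kappa$, every submodule with at most $\mu$ generators lies in a complemented submodule of $E$ with at most $\mu$ generators. Otherwise, by repeatedly adjoining an element that is not split, we would obtain a continuous chain of length $\mu^+<\kappa$ contradicting Lemma~\ref{lem:chains}(2).

Let $(\kappa_i)_{i<\cf\kappa}$ be a continuous increasing sequence of cardinals below $\kappa$, with $\kappa_0>\cf\kappa$ and supremum $\kappa$. By recursion on $n\ge0$, choose complemented submodules $G_i^n\supseteq E\langle\kappa_i\rangle$ with generators $(y^n_{i,\alpha})_{\alpha<\kappa_i}$, and decompositions $\mathcal D_i^n$ of $G_i^n$ into countably generated summands, such that:
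\begin{enumerate}
\item[(a)] $G_i^{n+1}\supseteq G_j^n$ for $j\le i$, and $\mathcal D_i^{n+1}\supseteq\mathcal D_i^n$;
\item[(b)] $y^n_{j,\alpha}\in G_i^{n+1}$ for all $j$ and all $\alpha<\min\{\kappa_i,\kappa_j\}$;
\item[(c)] $G_i^{n+1}$ contains each member of $\mathcal D_{i+1}^n$ that is not orthogonal to $G_i^n$.
\end{enumerate}
These requirements involve at most $\kappa_i$ generators. For (c), this is because the projection of any element onto $G_{i+1}^n$ has only countably many nonzero components. The decomposition $\mathcal D_i^n$ can be extended because the complement of $G_i^n$ in $G_i^{n+1}$ is decomposable.

Put $G_i=\overline{\bigcup_nG_i^n}$. By (a) and (b), these submodules form a continuous chain with dense union in $E$. The family $\bigcup_n\mathcal D_{i+1}^n$ decomposes $G_{i+1}$, and by (c) each of its members is either contained in $G_i$ or orthogonal to it. So $G_i$ has a decomposable complement in $G_{i+1}$. By Lemma~\ref{lem:chains}(1), $E$ is decomposable, a contradiction.

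(2) Let $\lambda,W,g$ witness the failure of FRP. Enlarging $g(\delta)$, we may assume that it is cofinal in $\delta$. Let $s_\delta\in\lambda^{\mathbb N}$ enumerate $g(\delta)$, put $S=\{s_\delta:\delta\in W\}$, and form $E(S)$ with $J=A$. By Fodor's lemma, any map $\delta\mapsto s_\delta|n_\delta$ is constant on a stationary set. Thus $S$ is not $\sigma$-discrete, and $E(S)$ has no frame.

As in Lemma~\ref{lem:trees}(2), a subset of $S$ of size $\aleph_1$ has closure of size $\aleph_1$. By Proposition~\ref{prop:local}, it remains to show that every $R\subseteq S$ of size $\aleph_1$ is $\sigma$-discrete. Take a continuous chain $(M_\xi)_{\xi<\omega_1}$ of countable models that covers $R$, with $\lambda,(s_\delta)_{\delta\in W}\in M_0$ and $M_\xi\in M_{\xi+1}$.

Suppose that for stationarily many $\xi$, some $s_{\delta_\xi}\notin M_\xi$ has all its initial segments in $M_\xi$. Then $\delta_\xi\notin M_\xi$ and $g(\delta_\xi)\subseteq M_\xi$. By Fodor's lemma, the least ordinal of $M_\xi$ above $\delta_\xi$ has a constant value $\beta\le\lambda$ on a stationary set, and $\cf\beta>\omega$. The sets $I_\xi=M_\xi\cap\beta$ have strictly increasing suprema. On that stationary set, $\sup I_\xi=\delta_\xi\in W$ and $g(\delta_\xi)\subseteq I_\xi$. This contradicts the choice of $W$ and $g$.

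After restricting the chain to a club, every $s\in R\cap(M_{\xi+1}\setminus M_\xi)$ therefore has an initial segment $s|n_s\in M_{\xi+1}\setminus M_\xi$. Put $n_s=1$ on $R\cap M_0$. The map $s\mapsto s|n_s$ has countable fibres, so $R$ is $\sigma$-discrete.

(3) For separable $A$, Proposition~\ref{prop:decomposition} shows that every submodule of a module with a frame has a standard frame. So under FRP, (1) gives the stated property of frameless modules. That property excludes a module as in (2), since each of its submodules with $\aleph_1$ generators lies in a copy of $\ell^2(\omega_1,A)$ and hence has a frame. Finally, by (2), the absence of such a module implies FRP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akemann} C.~A. Akemann, \emph{Approximate units and maximal abelian $C^*$-subalgebras}, Pacific J. Math. \textbf{33} (1970), 543--550.

\bibitem{AAEK} M.~Amini, M.~B. Asadi, G.~A. Elliott, and F.~Khosravi, \emph{Frames in Hilbert $C^*$-modules and Morita equivalent $C^*$-algebras}, Glasg. Math. J. \textbf{59} (2017), 1--10.

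\bibitem{ArambaBakic} Lj.~Aramba\v{s}i\'c and D.~Baki\'c, \emph{Frames and outer frames for Hilbert $C^*$-modules}, Linear Multilinear Algebra \textbf{65} (2017), 381--431.

\bibitem{AH} M.~B. Asadi and Z.~Hassanpour-Yakhdani, \emph{The universal frame characterization of $C^*$-algebras}, arXiv:2611.32953 (2026).

\bibitem{BG} D.~Baki\'c and B.~Gulja\v{s}, \emph{Hilbert $C^*$-modules over $C^*$-algebras of compact operators}, Acta Sci. Math. (Szeged) \textbf{68} (2002), 249--269.

\bibitem{BK} T.~Bice and P.~Koszmider, \emph{$C^*$-algebras with and without $\ll$-increasing approximate units}, arXiv:1707.09287.

\bibitem{BGR} L.~G. Brown, P.~Green, and M.~A. Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 349--363.

\bibitem{Dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler, \emph{Almost free modules: set-theoretic methods}, revised ed., North-Holland, Amsterdam, 2002.

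\bibitem{FK} I.~Farah and T.~Katsura, \emph{Nonseparable UHF algebras II: Classification}, Math. Scand. \textbf{117} (2015), 105--125.

\bibitem{FL} M.~Frank and D.~R. Larson, \emph{Frames in Hilbert $C^*$-modules and $C^*$-algebras}, J. Operator Theory \textbf{48} (2002), 273--314.

\bibitem{Fuchino} S.~Fuchino, \emph{Pre-Hilbert spaces without orthonormal bases}, arXiv:1606.03869.

\bibitem{FJSSU} S.~Fuchino, I.~Juh\'asz, L.~Soukup, Z.~Szentmikl\'ossy, and T.~Usuba, \emph{Fodor-type Reflection Principle and reflection of metrizability and meta-Lindel\"ofness}, Topology Appl. \textbf{157} (2010), 1415--1429.

\bibitem{Fufaev1} D.~Fufaev, \emph{A Hilbert $C^*$-module with extremal properties}, arXiv:2107.03782.

\bibitem{Fufaev2} D.~Fufaev, \emph{Topological and frame properties of certain pathological $C^*$-algebras}, arXiv:2203.14729.

\bibitem{Jech} T.~Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

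\bibitem{Kaplansky} I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

\bibitem{Lance} E.~C. Lance, \emph{Hilbert $C^*$-modules: a toolkit for operator algebraists}, Cambridge University Press, Cambridge, 1995.

\bibitem{Li} H.~Li, \emph{A Hilbert $C^*$-module admitting no frames}, Bull. Lond. Math. Soc. \textbf{42} (2010), 388--394.

\bibitem{Sh75} S.~Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.

\bibitem{Sh331} S.~Shelah, \emph{A complicated family of trees with $\omega+1$ levels}, arXiv:1404.2414.

\bibitem{Stone} A.~H. Stone, \emph{On $\sigma$-discreteness and Borel isomorphism}, Amer. J. Math. \textbf{85} (1963), 655--666.

\end{thebibliography}

\end{document}
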